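# Disorder induced Floquet topological insulators of arbitrary Chern number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a resonantly driven semiconductor quantum well in a random scalar potential. Numerical work has shown that disorder can make such a well topological if the drive is tuned close to a transition of the clean system. We prove that correlated disorder removes the need for this tuning, and can select the Chern number. Take any weak Zeeman drive that has both in-plane and out-of-plane components and opens a quasi-energy gap. For every integer $m$ there is a bounded, zero-mean random potential with finite-range correlations that yields a mobility gap with Chern number $m$. A drive by polarized light gives every even $m$. We also find a single lattice-symmetric disorder ensemble that makes all Zeeman drives topological, apart from those arbitrarily close to the in-plane directions. For uncorrelated disorder we prove the existence of the Floquet topological Anderson insulator and obtain the leading shift of its phase boundary.

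## I. Introduction

A periodic drive can give a topological band structure to a material that has none in equilibrium [1,2]. In a semiconductor quantum well, this happens when the frequency matches the interband transition on a ring in momentum space. The drive opens a quasi-energy gap on the ring, and the Chern number is the winding number of the interband matrix element [2].

Disorder offers a second route. In the topological Anderson insulator, a random potential reverses the sign of a Dirac mass [3,4]. The driven counterpart, the Floquet topological Anderson insulator (FTAI), was proposed for the honeycomb lattice [5] and observed with photonic waveguides [6]. Titum, Lindner and Refael [7] found numerically that a resonantly driven quantum well also hosts an FTAI, and traced it to a renormalization of the drive. They used uncorrelated disorder and had to place the drive close to a clean transition. The induced Chern number, 1 or 2, was that of the neighboring clean phase.

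Other works have broadened this picture. Spatial correlations can suppress the static phase [8] and move Floquet phase boundaries [9]. Further disorder induced phases with small Chern numbers, some disconnected from the clean limit, have been found by numerics and by Born or $T$-matrix approximations [10–13]. Large Chern numbers can be obtained from periodic lattices of impurities [14]. The closest rigorous result we know is Bal's homogenization theory for static continuum systems [15]. There the fluctuations add a constant matrix to the Hamiltonian and change an interface index. Localization is not addressed.

Must the drive be close to a clean transition? Which Chern numbers can a random potential produce? In the first part of this work we reduce both questions, for weak driving, to an equation on the resonance ring. We prove that a sufficiently accurate and stable solution of this equation implies a mobility gap in the infinite sample and fixes its Chern number. The scattering rate may be comparable to the drive, or larger by any fixed factor.

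In the second part we construct solutions. Correlated disorder renormalizes the drive by a different amount at each point of the ring. We use this freedom to insert any number of windings on a short arc. This gives our main result, Theorem 3: a fixed well and a fixed form of the drive, however deep in the trivial phase, support FTAIs of every Chern number.

Section II introduces the model, and Sec. III states the criterion on the ring. Section IV treats uncorrelated disorder. Section V constructs the phases of arbitrary Chern number, Sec. VI the ensemble that works for many drives at once, and Sec. VII the phases driven by light. The criterion is proved in Appendices A–C.

## II. Model: a driven quantum well with correlated disorder

As in Ref. [7], we take one block of the Bernevig–Hughes–Zhang model [16] on the square lattice,

$$H(t)=H_0+\lambda\left(Ve^{-i\Omega t}+V^\dagger e^{i\Omega t}\right)+\sqrt\lambda\,U .\tag{1}$$

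Here $H_0=\mathbf d(k)\cdot\boldsymbol\sigma$, with

$$\mathbf d=\big(A\sin k_x,\ A\sin k_y,\ M-2B(2-\cos k_x-\cos k_y)\big)$$

and $A,M>0>B$, so the static well is trivial. The drive $V(k)$ is a matrix-valued trigonometric polynomial, and $\lambda$ is small. The factor $\sqrt\lambda$ makes the scattering rate scale like the drive. Any translation-invariant, finite-range, time-periodic term of order $\lambda^2$ may be added to (1).

The potential is

$$U(x)=\kappa\,\omega_x+\sum_y u(x-y)\,\omega'_y .\tag{2}$$

All $\omega_x,\omega_y'$ are independent and uniform on $[-\sqrt3,\sqrt3]$, $\kappa>0$, and $u$ is real and finitely supported. The power spectrum is $S(q)=\kappa^2+|\hat u(q)|^2$. The disorder of Ref. [7] is the case $u=0$. An overline denotes the disorder average.

Let $\xi=|\mathbf d|-\Omega/2$, and let $\theta<\pi/2$ and $\varphi$ be the polar angles of $\hat{\mathbf d}$. We assume a single resonance, in the following sense:

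1. $|\mathbf d|<\Omega$ throughout the Brillouin zone.
2. The ring $\mathcal R=\{\xi=0\}$ is a strictly convex closed curve in $(-\pi,\pi)^2$. On it, $\nabla\xi\ne0$ and $\varphi$ is strictly monotone.

These conditions hold if $\max|\mathbf d|<2M$ and $\Omega$ is slightly above $2M$. Appendix D verifies them for the parameters $A/M=0.2$, $B/M=-0.2$, $\Omega/M=3$ of Ref. [7].

The band eigenvectors

$$u_+=\left(\cos\tfrac\theta2,\ e^{i\varphi}\sin\tfrac\theta2\right),\qquad u_-=\left(-e^{-i\varphi}\sin\tfrac\theta2,\ \cos\tfrac\theta2\right)$$

are analytic on the whole zone. We define

$$O(k,k')=\langle u_+(k)|u_+(k')\rangle=\langle u_-(k')|u_-(k)\rangle,\qquad \Delta=\langle u_+|V|u_-\rangle .\tag{3}$$

Note that $O(-k,-k')=O(k,k')$ and $|O|^2=(1+\hat{\mathbf d}\cdot\hat{\mathbf d}')/2>0$.

If $\Delta\neq0$ on $\mathcal R$, the weakly driven clean system is gapped at quasi-energy $\Omega/2$. Its Chern number is $\mathcal C_0=\operatorname{wind}(\Delta)$, the winding number as $\mathcal R$ is traversed clockwise (Ref. [2] and Appendix C).

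For a Zeeman drive, $V=\mathbf V\cdot\boldsymbol\sigma/2$ with $\mathbf V=(V_\parallel\cos\varphi_V,V_\parallel\sin\varphi_V,V_z)$, and

$$2e^{i\varphi}\Delta=V_\parallel\left[\cos\theta\cos(\varphi-\varphi_V)+i\sin(\varphi-\varphi_V)\right]-V_z\sin\theta .\tag{4}$$

The only clean phases are $\mathcal C_0=0$, when $V_\parallel$ dominates, and $\mathcal C_0=1$, when $V_z$ dominates.

## III. Diagnostics for the disorder induced phases

### A. Mobility gap and Chern number

Let $H^F$ be the Floquet Hamiltonian, with spectrum in $[0,\Omega]$. For small $\lambda$ there is a spectral gap at quasi-energy $0$. The gap at $\Omega/2$ is much smaller than the potential, so rare regions fill it with states. We call an open interval $I\ni\Omega/2$ a *mobility gap* if, for some $C,\zeta>0$,

$$\overline{\sup_f\big\|\langle x|f(H^F)|y\rangle\big\|}\le Ce^{-|x-y|^\zeta}.\tag{5}$$

The supremum is over Borel functions with $|f|\le1$ that vanish outside $I$. This is dynamical localization: wave packets made of states in $I$ stay localized for all times.

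Let $P$ project onto the quasi-energies in $(0,\Omega/2)$. Its Chern number is

$$\mathcal C=\pm2\pi i\sum_{x,y}(x\wedge y)\,\overline{\operatorname{tr}P(0,x)P(x,y)P(y,0)} .\tag{6}$$

This is an integer whenever $\sum_x|x|^2\,\overline{\|P(0,x)\|^2}<\infty$ [17]. We fix the sign so that the clean drive along $\hat z$ has $\mathcal C=1$. Equation (6) is the infinite-volume counterpart of the Bott index used in Ref. [7].

### B. The renormalized drive

Give the ring the measure $d\mu=dl/(4\pi|\nabla\xi|)$, where $l$ is arc length. The self-consistent Born equation for the renormalized matrix element $z$ is

$$z(k)=\Delta(k)-\int_{\mathcal R}S(k-k')\,O(k,k')^2\,\frac{z(k')}{|z(k')|}\,d\mu(k') .\tag{7}$$

It has the form of the pair-breaking equations for superconductors and excitonic insulators [18]. Its stability is governed by the positive operator

$$(\mathcal Tf)(k)=\int_{\mathcal R}S(k-k')\,|O(k,k')|^2\,\frac{f(k')}{|z(k')|}\,d\mu(k') .\tag{8}$$

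We will not need exact solutions. For any smooth, nowhere vanishing $z$ on $\mathcal R$, let $\eta$ be the largest modulus of the difference between the two sides of (7). Define the stability margin

$$\gamma=\frac{\min_{\mathcal R}|z|}{\big(\sum_{n\ge0}\|\mathcal T^n1\|_\infty^{1/2}\big)^2},\tag{9}$$

with $\gamma=0$ if the sum diverges.

**Theorem 1.** *Suppose that $\eta<\gamma$, and let $0<c<\gamma-\eta$. For all sufficiently small $\lambda$, the interval $|E-\Omega/2|<c\lambda$ is a mobility gap of (1), and $\mathcal C=\operatorname{wind}(z)$.*

The theorem concerns the full time-dependent model, with no rotating wave or Born approximation. Its proof is given in Appendices A–C.

If $\gamma>0$, some power of $\mathcal T$ has norm less than one. Both $\eta$ and $\gamma$ are then continuous under uniform changes of $S$. Every continuous, even $S\ge0$ is a uniform limit of spectra of the form (2), as one sees by approximating $\sqrt S$ with real even trigonometric polynomials. It is therefore enough to verify $\eta<\gamma$ for a continuous $S$. The conclusion then holds for all nearby spectra.

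## IV. The FTAI with uncorrelated disorder

Take $u=0$ and $\mathbf V=(V_x,0,V_z)$ with $V_x,V_z>0$. Let $k_0$ be the point of $\mathcal R$ on the positive $k_x$ axis, and mark values there with a subscript $0$. By (4), the clean system is trivial for $V_x>V_z\tan\theta_0$. Writing $\hat{\mathbf d}=(X,Y,Z)$, define

$$J=\int_{\mathcal R}\frac{1+\hat{\mathbf d}_0\cdot\hat{\mathbf d}}2\,\frac{X_0Z-Z_0X}{\sqrt{(X_0Z-Z_0X)^2+Y^2}}\,d\mu .\tag{10}$$

**Theorem 2.** *Let $V_x=V_z\tan\theta_0+r\kappa^2$, with $r\ne r_c=2J/\cos\theta_0$. For small $\kappa$, and then small $\lambda$, there is a mobility gap at $\Omega/2$. The Chern number is $1$ for $r<r_c$ and $0$ for $r>r_c$.*

*Proof.* Let $\Delta_c$ be the matrix element at $r=0$, and put $n_c=\Delta_c/|\Delta_c|$. At $r=0$ we have $\mathbf V\parallel\hat{\mathbf d}_0$, so

$$\Delta_c(k)=|\mathbf V|\,O(k_0,k)^*\,\langle u_+(k_0)|u_-(k)\rangle .$$

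Hence $O(k_0,k)^2n_c(k)$ has modulus $|O|^2$ and the phase of $O(k_0,k)\langle u_+(k_0)|u_-(k)\rangle$. This last product has real part $(X_0Z-Z_0X)/2$ and modulus $|\hat{\mathbf d}_0\times\hat{\mathbf d}|/2$. The reflection $k_y\to-k_y$ conjugates $O$ and $\Delta$. It follows that $\int O(k_0,k)^2n_c\,d\mu=J$.

Now set
$$z(k)=\Delta(k)-\kappa^2\int O(k,k')^2n_c(k')\,d\mu(k').$$
Then $z=\Delta_c+O(\kappa^2)$ in the $C^1$ norm, $z$ is real at $\pm k_0$, and

$$z(k_0)=\tfrac12\kappa^2(r-r_c)\cos\theta_0 .$$

By (4), $\operatorname{Im}(e^{i\varphi}z)$ has simple zeros at $\pm k_0$ and no others, and $e^{i\varphi}z<0$ at $-k_0$. So $\operatorname{wind}(z)$ is $1$ if $z(k_0)<0$ and $0$ if $z(k_0)>0$.

The same facts give $|z(k)|\ge C^{-1}(\kappa^2+|k-k_0|)$. Therefore $\|\mathcal T1\|_\infty=O(\kappa^2|\ln\kappa|)$, and $\gamma$ is at least of order $\kappa^2$. By dominated convergence,
$$\eta\le\kappa^2\int\big|z/|z|-n_c\big|\,d\mu=o(\kappa^2).$$
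Theorem 1 applies. ∎

For a small ring, the integrand of (10) tends to $|\sin(\varphi/2)|$, so $J/\mu(\mathcal R)\to2/\pi$. Appendix D shows that $J>0$ also for the band parameters of Ref. [7]. In both cases, the range $0<r<r_c$ is an FTAI.

## V. Disorder induced phases of arbitrary Chern number

With correlated disorder, the drive need not be near a transition.

**Theorem 3.** *Let $\Delta\ne0$ on $\mathcal R$. Let the integer $m$ be as in one of the following cases.*

*(a) $|\Delta(k)|\neq|\Delta(-k)|$ somewhere on $\mathcal R$, and $m$ is arbitrary.*

*(b) $\Delta$ is even or odd, and $m-\mathcal C_0$ is even.*

*Then for every $\nu>0$ there is a potential (2) with $\overline{U(x)^2}\le\nu$ such that, for all sufficiently small $\lambda$, the interval $|E-\Omega/2|<c\lambda$ is a mobility gap and $\mathcal C=m$. The constant $c>0$ depends on $H_0$, $\Omega$ and $V$, but not on $m$ or $\nu$.*

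For a Zeeman drive, (4) gives

$$|\Delta(-k)|^2-|\Delta(k)|^2=V_\parallel V_z\sin\theta\cos\theta\cos(\varphi-\varphi_V).$$

Case (a) thus covers every gapped drive with $V_\parallel V_z\ne0$, no matter how large $V_\parallel/V_z$ is.

The idea is to let a very short arc of the ring scatter into two much longer arcs. The long arcs are hardly affected. Each contributes a fixed complex direction to the self-energy on the short arc. By varying the two scattering rates along the short arc, we steer $z$ around the origin. The next three subsections carry this out.

### A. The available scattering kernels

A strictly convex curve has at most two chords equal to a given vector $q\neq0$. Since $\mathcal R=-\mathcal R$, they are $(k,k')$ and $(-k',-k)$. These coincide only for the chord through the center, which is the unique longest chord in its direction.

Let $W\ge0$ be a continuous function on $\mathcal R\times\mathcal R$ with

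$$W(k,k')=W(k',k)=W(-k,-k'),\qquad W(k,k)=0 .\tag{11}$$

Then $W$ depends only on $k-k'$. So $W=S(k-k')$ for a continuous, even $S\ge0$ on $\mathcal R-\mathcal R$. This set is compact, lies in $(-2\pi,2\pi)^2$, and contains a neighborhood of $0$.

If $W$ is supported on sufficiently short chords, we extend $S$ by zero and periodize. The translated copies miss $\mathcal R-\mathcal R$. Every such $W$ therefore comes from a continuous power spectrum.

### B. Two independent directions for the self-energy

Let $n_0=\Delta/|\Delta|$ and

$$a(k,k')=n_0(k)^*\,O(k,k')^2\,n_0(k') .$$

Then $|a|\le1$ and $a(k,k)=1$. The derivative in $k'$ along the ring, at $k'=k$, is $i\beta(k)$, where

$$\beta=\partial_l\arg\Delta+(1-\cos\theta)\,\partial_l\varphi .\tag{12}$$

For an optical drive, $\beta$ is, up to sign, the tangential component of the shift vector of nonlinear optics [19].

Around the ring, the first term of (12) integrates to a multiple of $2\pi$. The integral of the second has modulus strictly between $0$ and $2\pi$, because $\varphi$ makes one monotone turn and $0<\theta<\pi/2$. Hence the analytic function $\beta$ is not identically zero, and it has finitely many zeros.

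Choose $p\in\mathcal R$ with $\beta(p)\ne0$. In case (a), require also that $|\Delta(p)|<|\Delta(-p)|$. Take smooth functions $\phi_1,\phi_2\ge0$ with $\int\phi_i\,d\mu=1$, supported on opposite sides of $p$ and excluding $p$. Put

$$a_i^\pm=\int\phi_i(k')\,a(\pm p,\pm k')\,d\mu(k'),\qquad F_\pm(w)=|\Delta(\pm p)|-w_1a_1^\pm-w_2a_2^\pm .\tag{13}$$

We fix the supports close to $p$. Since $\beta(p)\neq0$, the numbers $a_1^+,a_2^+$ are then close to $1$ and have imaginary parts of opposite signs. Thus $F_+:\mathbb R^2\to\mathbb C$ is an affine bijection. Its zero $w^\circ$ has positive components, and $w_1^\circ+w_2^\circ$ is close to $|\Delta(p)|$.

Given an integer $j$, choose a smooth loop $w(t)$ in the quadrant $w_1,w_2\ge0$, vanishing for $|t|\ge1$. It runs from $0$ to a small circle around $w^\circ$, goes around the circle so that $F_+$ winds $j$ times, and returns. For all $j$, the loop lies in one fixed compact set that avoids $w^\circ$.

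In case (a), we keep this set inside the triangle $w_1+w_2<|\Delta(-p)|$. There $\operatorname{Re}F_->0$, so $F_-$ does not wind. We take $j=m-\mathcal C_0$.

In case (b), $F_-=F_+$. We take $j=(m-\mathcal C_0)/2$.

### C. Realizing the FTAI

Let $l(k)$ be the signed clockwise arc length from $p$, and let $\delta$ be small. Define

$$W_0(k,k')=\sum_{i=1,2}\Big[w_i\big(l(k)/\delta\big)\phi_i(k')+w_i\big(l(-k)/\delta\big)\phi_i(-k')\Big],$$

$$W(k,k')=W_0(k,k')+W_0(k',k).\tag{14}$$

This kernel satisfies (11) and is supported on short chords, so it defines a spectrum $S$. Let $\mathcal A$ be the union of the two arcs of length $2\delta$ centered at $\pm p$. For small $\delta$, $\mathcal A$ is disjoint from the supports of $\phi_i(\pm k)$. Hence $W(k,k')\neq0$ requires exactly one of $k,k'$ to lie in $\mathcal A$.

As the trial function we take

$$z(k)=\Delta(k)-\int W_0(k,k')\,O(k,k')^2\,n_0(k')\,d\mu(k') .\tag{15}$$

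All constants in the following estimates are independent of $j$ and $\delta$.

*Winding.* Outside $\mathcal A$, $z=\Delta$. On the arc at $\pm p$,

$$z(k)=n_0(k)\left[F_\pm\big(w(l(\pm k)/\delta)\big)+O(\delta)\right].$$

Thus $|z|\ge c_1>0$. The map $k\to-k$ preserves the orientation of the ring, so the windings of $F_+$ and $F_-$ both add to $\mathcal C_0$. This gives $\operatorname{wind}(z)=m$.

*Accuracy.* For $k\in\mathcal A$, the integral in (7) involves only points where $z/|z|=n_0$, so (7) holds exactly. For $k\notin\mathcal A$, the integral runs over $\mathcal A$ and is $O(\delta)$. Hence $\eta=O(\delta)$.

*Stability.* The kernel of $\mathcal T$ is bounded, so $\|\mathcal T1\|_\infty\le C$. One of the two integrations in $\mathcal T^21$ runs over $\mathcal A$, so $\|\mathcal T^21\|_\infty=O(\delta)$. By positivity, $\|\mathcal T^n1\|_\infty$ is the operator norm of $\mathcal T^n$. The sum in (9) therefore stays bounded as $\delta\to0$, and $\gamma\ge c_2>0$.

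*Variance.* The function $S$ is bounded. Its support is the image of a set of measure $O(\delta)$ under the Lipschitz map $(k,k')\mapsto k-k'$. Hence $\overline{U^2}=\int S\,d^2q/(2\pi)^2=O(\delta)$.

Finally, take $\delta$ small and approximate $S$ by a spectrum of the form (2). Theorem 1 applies with $c=c_2/2$. This proves Theorem 3. ∎

## VI. One disorder ensemble for many drives

The spectrum of Sec. V is anisotropic and adapted to the drive. Neither feature is needed to obtain $\mathcal C=1$.

The mechanism is an analog of Anderson's theorem. In superconductors, pair-breaking scattering between states of opposite gap sign does not break pairs, and this can favor a topological state [20]. Here the topological part of $\Delta$ is odd in $k$, so backscattering favors it.

**Theorem 4.** *Suppose that $\mathcal R\subset(-\pi/2,\pi/2)^2$, and let $0<v_0\le1$. There is a potential (2), whose distribution has the symmetry of the square lattice, with the following property. For every Zeeman drive with $|\mathbf V|=1$ and $|V_z|\ge v_0$, and all sufficiently small $\lambda$, there is a mobility gap at $\Omega/2$ and $\mathcal C=1$.*

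*Proof.* Take $W(k,k')=\Gamma\,\phi_\delta(k,-k')/|O(k,k')|^2$. Here $\phi_\delta\geq0$ is a continuous approximate delta function for $\mu$, depending only on the $\mu$-distance between its arguments. This kernel satisfies (11). Since $\mathcal R-\mathcal R\subset(-\pi,\pi)^2$, it extends to a continuous spectrum with the symmetry of the lattice.

The overlap $O(k,-k)=\cos\theta$ is real. As $\delta\to0$, Eq. (7) therefore becomes

$$z(k)=\Delta(k)-\Gamma n(-k),\qquad n=z/|z| .\tag{16}$$

Split $\Delta=\Delta_o+\Delta_e$ into odd and even parts. By (4), $\Delta_o=-\frac12V_z\sin\theta\,e^{-i\varphi}$. It does not vanish on $\mathcal R$, and its winding number is $1$.

Write $n(k)=e^{i(\chi+y/\Gamma)}$ and $-n(-k)=e^{i(\chi-y/\Gamma)}$. The components of (16) perpendicular to $n(\pm k)$ give

$$\operatorname{Im}\left[e^{-i(\chi\pm y/\Gamma)}(\Delta_o\pm\Delta_e)\right]=\pm\Gamma\sin(2y/\Gamma).$$

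At $1/\Gamma=0$, these have the nondegenerate solution $\chi=\arg\Delta_o$, $y=\frac12\operatorname{Im}(e^{-i\chi}\Delta_e)$. The implicit function theorem continues it smoothly to large $\Gamma$, uniformly over the ring and the compact set of drives. Local uniqueness makes the solutions at $k$ and $-k$ consistent.

The parallel components give

$$|z(\pm k)|=\Gamma+|\Delta_o|\pm\operatorname{Re}(e^{-i\chi}\Delta_e)+O(1/\Gamma).$$

We can thus fix $\Gamma$ so large that $\operatorname{wind}(z)=1$ and

$$|z(k)||z(-k)|=\Gamma^2+2\Gamma|\Delta_o|+O(1)>\Gamma^2 .$$

Let $f=|z|^{1/2}$. As $\delta\to0$, $\mathcal Tf/f$ tends uniformly to $\Gamma/\sqrt{|z(k)||z(-k)|}<1$. So $\|\mathcal T^n1\|_\infty$ decays geometrically, uniformly in small $\delta$ and in the drive. Hence $\gamma$ stays bounded below while $\eta\to0$, and Theorem 1 applies. ∎

With a Zeeman drive, the second block of the quantum well is the time reverse of the first and has the opposite Chern number [2,7]. The four-band system is then in the nontrivial $\mathbb Z_2$ phase.

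## VII. Realizing the phases with polarized light

Light enters through $H_0(k-\mathbf A(t))$, with $\mathbf A=\lambda(A_x\sin\Omega t,A_y\cos\Omega t)$. Up to terms of order $\lambda^2$, this is (1) with

$$V=-\tfrac12\left(iA_x\partial_{k_x}+A_y\partial_{k_y}\right)H_0 .$$

Since $H_0(-k)=\sigma_zH_0(k)\sigma_z$, we have $V(-k)=-\sigma_zV(k)\sigma_z$. Also $u_\pm(-k)=\pm\sigma_zu_\pm(k)$. Hence $\Delta$ is even, and so is $\mathcal C_0$.

By Theorem 3(b), every even Chern number can be induced in this block, for every polarization that gaps the clean ring. For example, $\Delta(0)=-\frac i2A(A_x-A_y)$. Near the band edge, linearly polarized light therefore gives a trivial clean gap, and the theorem applies to it.

## VIII. Conclusions

We showed that the phase of a weakly driven, disordered quantum well can be read off from a stable solution of an equation on the resonance ring. For uncorrelated disorder, this establishes the FTAI of Ref. [7] at weak drive and locates its boundary to leading order. With correlations, the power spectrum of a scalar potential selects the Chern number, even when the clean system is far from any transition.

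The results are asymptotic in the drive amplitude. We have not estimated how small $\lambda$ must be, and both this threshold and the correlation range depend on $m$. The theorems describe single-particle Floquet states, and say nothing about their occupation. Photonic lattices and cold atoms, where the power spectrum can be programmed, are natural settings in which to look for these phases.

## Appendix A: Controlling the Floquet Born approximation

We begin the proof of Theorem 1 by establishing a gap on a large torus. Free probability was used to estimate Floquet gaps in Ref. [21], and random matrix estimates were applied to the weakly disordered Anderson model in Ref. [22].

Fix $\tau>0$ with $c+4\tau<\gamma-\eta$, and write $\ell=\ln(1/\lambda)$. In this appendix, constants may depend on $H_0,\Omega,V,S,z,c,\tau$, but not on $\lambda$ or on the parameter $s$ introduced below.

### 1. Interpolation to a clean system

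Extend $z$ smoothly to the Brillouin zone, and define the smooth function

$$g(k)=-\,\mathrm{P.V.}\!\int\frac{d^2k'}{(2\pi)^2}\,S(k-k')\left[\frac{|O|^2}{\xi(k')}-\frac{1-|O|^2}{\xi(k')+\Omega}\right].\tag{A1}$$

Choose trigonometric polynomials $\tilde g$ (real) and $\tilde V$ (matrix valued) such that $\big|\tilde g|\mathbf d|-g\big|\le\tau$ and $\big\|\tilde V-z|u_+\rangle\langle u_-|\big\|\le\tau$. Let $H_{\rm cl}$ be (1) without disorder. Set

$$H_{\rm eff}=(1+\lambda\tilde g)H_0+\lambda(\tilde Ve^{-i\Omega t}+\text{h.c.}),$$

$$H_s=s^2H_{\rm cl}+(1-s^2)H_{\rm eff}+s\sqrt\lambda\,U,\qquad 0\le s\le1 .\tag{A2}$$

The quasi-energies form the spectrum of $K_s=H_s(t)-i\partial_t$, acting on time-periodic functions.

**Lemma.** *There is $\alpha>0$ such that, for small $\lambda$ and each $s$, the following holds on the torus of side $N=10\lceil\lambda^{-4}\rceil$. With probability at least $1-\exp(-\lambda^{-\alpha})$, the operator $K_s$ has no spectrum within $(c+\tau)\lambda$ of $\Omega/2$.*

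Expand in harmonics $e^{-in\Omega t}$, and let $h_s$ be the block of $K_s-\Omega/2$ with $n=0,-1$. The block of the remaining harmonics has no spectrum in $[-\Omega/4,\Omega/4]$. The disorder conserves $n$, so the coupling between the two blocks is $O(\lambda)$. Eliminating the remaining harmonics by a Schur complement changes $h_s$ by $O(\lambda^2)$. It thus suffices to exclude spectrum of $h_s$ from $|E|\le(c+2\tau)\lambda$.

We write momentum sums as integrals. The mesh is $O(\lambda^4)$ and the integrands vary on scales no finer than $\lambda$, so this affects none of the estimates.

### 2. The self-energy

The *resonant pair* consists of $u_+$ in the harmonic $n=0$ and $u_-$ in the harmonic $n=-1$. The other two states are $u_-$ in $n=0$ and $u_+$ in $n=-1$. In this basis, with $\tilde\xi=\xi+\lambda g$, define

$$G^{-1}=\begin{pmatrix}\tilde\xi&\lambda z\\ \lambda z^*&-\tilde\xi\end{pmatrix}\oplus\operatorname{diag}(-\xi-\Omega,\ \xi+\Omega).\tag{A3}$$

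Let $D=(\xi^2+\lambda^2)^{1/2}$. Then $|G|\le C/D$ and $\int D^{-1}d^2k\le C\ell$.

Let $\Pi$ project onto the resonant pair at momenta with $|\xi|\le\sqrt\lambda$. It commutes with $G$, and

$$\lambda\|\Pi G\|\le\frac{1+o(1)}{\min_{\mathcal R}|z|},\qquad\|(1-\Pi)G\|=O(\lambda^{-1/2}).\tag{A4}$$

For a translation-invariant operator $F$, put

$$\Sigma[F]=\lambda\,\overline{UFU}=\lambda\int\frac{d^2k'}{(2\pi)^2}\,S(k-k')F(k') .$$

To evaluate $\Sigma[G]$, use $\tilde\xi$ as the coordinate across the ring. Integrated against smooth functions,

$$\frac{\lambda}{\tilde\xi^2+\lambda^2|z|^2}\,\frac{d^2k}{(2\pi)^2}\to\frac{d\mu}{|z|},\qquad\frac{\tilde\xi}{\tilde\xi^2+\lambda^2|z|^2}\to\mathrm{P.V.}\,\frac1\xi .\tag{A5}$$

The convergence is uniform over test functions of bounded $C^2$ norm. Hence $\|\Sigma[G]\|=O(\lambda)$. On the resonant pair, the diagonal entries of $\Sigma[G]/\lambda$ tend to $\mp g$. By (3), the off-diagonal entry tends to the integral in (7).

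Define the remainder

$$R=\overline{h_s}-E-G^{-1}-s^2\Sigma[G] .$$

In $\Pi R\Pi/\lambda$, the term $H_{\rm cl}$ leaves an error of at most $s^2\eta+o(1)$. The term $H_{\rm eff}$ leaves at most $2\tau$, and $E$ contributes at most $c+2\tau$. Therefore

$$\|R\|=O(\lambda),\qquad\|\Pi R\Pi\|\le(\eta+c+4\tau+o(1))\lambda .\tag{A6}$$

### 3. The free model

Write $\sqrt\lambda\,U=\sum_i\omega_iB_i$, where $i$ labels all the variables in (2). The *free model* replaces $\omega_i$ by $b_i+b_i^\dagger$. Here the $b_i$ act on the full Fock space and obey $b_ib_j^\dagger=\delta_{ij}$.

Let $Q=\sum_iB_i\otimes b_i^\dagger$. Then $Q^\dagger FQ=\Sigma[F]$. Completing the square, as in Ref. [23], gives

$$h_s^{\rm free}-E=(1+sGQ)^\dagger G^{-1}(1+sGQ)+R .\tag{A7}$$

We first invert $1+sGQ$. We have $[(GQ)^n]^\dagger(GQ)^n=\Phi^n(1)$, where $\Phi(F)=\Sigma[GFG]$. Since $\|Q\|=O(\sqrt\lambda)$, the nonresonant part of $G$ changes $GQ$ by only $O(\sqrt\lambda)$. It can be dropped at fixed $n$.

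On the resonant pair, $G^2=(\tilde\xi^2+\lambda^2|z|^2)^{-1}$ is a scalar. Moreover, the projector onto the pair at $k'$, compressed to the pair at $k$, is the scalar $|O(k,k')|^2$. Induction using (A5) now shows that $\Phi^n(1)$, compressed to the resonant pair on the ring, tends to $\mathcal T^n1$. For fixed $n\geq1$,

$$\|(GQ)^n\Pi\|^2\le\|\mathcal T^n1\|_\infty+o(1),\qquad\|(GQ)^n\|^2\le C\|\mathcal T^{n-1}1\|_\infty+o(1),$$

with $C$ independent of $n$.

Since $\gamma>0$, a fixed power of $GQ$ has norm below $1/2$ for small $\lambda$. The geometric series for $\mathcal N=(1+sGQ)^{-1}$ thus converges uniformly, and

$$\|\mathcal N\|\le C,\qquad\|\mathcal N\Pi\|\le\sum_n\|\mathcal T^n1\|_\infty^{1/2}+o(1).$$

The first term of (A7) has the inverse $\mathcal G=\mathcal NG\mathcal N^\dagger$. By (A4),

$$\lambda\|\mathcal G\|\le1/\gamma+o(1).\tag{A8}$$

Next we include $R$. We have $\mathcal G=G\mathcal N^\dagger-sGQ\mathcal G$, and

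$$\|(1-\Pi)GQ\|^2=\|\Sigma[G(1-\Pi)G]\|=O(\lambda^{1/2}).$$

It follows that $\mathcal G=\Pi\mathcal G\Pi+O(\lambda^{-3/4})$, and so $1+R\mathcal G=1+R\Pi\mathcal G\Pi+o(1)$.

The operator $R\Pi\mathcal G\Pi$ is bounded and block triangular. By (A6) and (A8), its nonzero diagonal block has norm at most $(\eta+c+4\tau)/\gamma+o(1)<1$. Hence $\mathcal G'=(h_s^{\rm free}-E)^{-1}$ exists and has norm $O(1/\lambda)$.

We need a weighted form of this bound. Using $\mathcal N=1-sGQ\mathcal N$ and $\|D^{1/2}GQ\|^2\le C\lambda\ell$, we find $\|D^{1/2}\mathcal N|G|^{1/2}\|\le C\sqrt\ell$. Therefore $\|D^{1/2}\mathcal GD^{1/2}\|\le C\ell$. In the identity

$$\mathcal G'=\mathcal G-\mathcal G(R-R\mathcal G'R)\mathcal G ,$$

the bracket is $O(\lambda)$, while $D\ge\lambda$. We conclude that

$$\|D^{1/2}\mathcal G'D^{1/2}\|\le C\ell^2 .\tag{A9}$$

### 4. Return to the random potential

We use the following result. It combines Theorem 2.10 of Ref. [24] with the spectrum universality theorem of Ref. [25].

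> Let $\mathsf X=\mathsf X_0+\sum_i\omega_i\mathsf A_i$, with Hermitian $n\times n$ coefficients and independent, bounded, centered $\omega_i$ of unit variance. Put $\sigma^2=\|\sum_i\mathsf A_i^2\|$. Let $v^2$ be the norm of the covariance matrix of the entries of $\mathsf X$, and let $\rho$ bound all $\|\omega_i\mathsf A_i\|$. With probability at least $1-2ne^{-t}$, every eigenvalue of $\mathsf X$ lies within
> $$C\left[(v\sigma)^{1/2}(\ln n)^{3/4}+vt^{1/2}+\rho^{1/3}\sigma^{2/3}t^{2/3}+\rho t\right]\tag{A10}$$
> of the spectrum of $\mathsf X^{\rm free}$, where $C$ is universal.

Take $\mathsf X=D^{-1/2}(h_s-E)D^{-1/2}$, so that $n=4N^2$. By (A9), the spectrum of $\mathsf X^{\rm free}$ is at least $1/(C\ell^2)$ away from zero. We split each $B_i$ in Fourier space at $|q|=\lambda^{1/3}$.

*Small momenta.* This part has

$$\sigma^2\le C\sup_k\int_{|q|\le\lambda^{1/3}}\frac{d^2q}{D(k+q)}\le C\lambda^{1/3}\ell .$$

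Its free version has norm at most $2\sigma$. By the matrix Hoeffding inequality [26], its random version has norm at most $C\sigma\sqrt t$, except with probability $2ne^{-t}$.

*Large momenta.* This part has $\sigma^2\le C\ell$. The unsplit coefficients act on boundedly many sites, so their weighted norms are at most $C\sqrt\lambda\,\ell$. Their small-momentum parts have weighted norms at most $C\sqrt\lambda\,\lambda^{2/3}/\lambda$. Hence $\rho\le C\lambda^{1/6}$.

Different Fourier components of the potential are uncorrelated and occupy different matrix entries in momentum space. Thus

$$v^2\le C\lambda\sup_{|q|>\lambda^{1/3}}\int\frac{d^2k}{D(k)D(k+q)} .\tag{A11}$$

The region where $|\xi(k)|$ or $|\xi(k+q)|$ exceeds $\sqrt\lambda$ contributes $O(\sqrt\lambda\,\ell)$ to (A11). In the remaining region, the ring point $p$ nearest to $k$ satisfies $|\xi(p+q)|/|q|\le C\lambda^{1/6}$.

Consider the functions $p\mapsto\xi(p+q)/|q|$ on $\mathcal R$, together with their limits $\hat q\cdot\nabla\xi$. They are analytic and form a compact family in $C^\infty$. None vanishes identically, because no nonzero translation of the Brillouin zone preserves $\mathcal R$, and $\mathcal R$ is not straight.

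By compactness, at each point some derivative of bounded order is bounded away from zero, uniformly over the family. Van der Corput's sublevel estimate then confines $p$ to a set of length $C\lambda^{\alpha'}$, for some $\alpha'>0$. Bounding $1/D(k+q)$ by $1/\lambda$ there, we get $v^2\le C\ell(\lambda^{1/2}+\lambda^{\alpha'})$.

*Conclusion.* Take $t=\lambda^{-2\alpha}$ with $\alpha$ small. Then (A10) for the large-momentum part, and both small-momentum norms, are bounded by a positive power of $\lambda$. They are negligible compared with $\ell^{-2}$. Hence

$$\|(h_s-E)^{-1}\|\le C\ell^2/\lambda,$$

except with probability $16N^2e^{-t}$. A union bound over a grid of $O(\ell^2)$ energies covers $|E|\le(c+2\tau)\lambda$. This proves the Lemma. ∎

## Appendix B: Localization

We adapt the multiscale analysis of Ref. [27] to $K_s$, for $\lambda\le s\le1$. Let $I$ be the interval in Theorem 1. Distances are measured in the maximum norm, and $\Lambda_L(x)$ is the square of radius $L$ about $x$. The symbol $\|\psi(x)\|^2$ denotes the time average of $|\psi(x,t)|^2$.

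### 1. Probability of a resonance

The restriction $K_\Lambda$ to a square has $2|\Lambda|$ eigenvalues per period $\Omega$. Label all eigenvalues continuously in the disorder. At most $C|\Lambda|$ of them can come within unit distance of a given $E$.

Raising every $\omega_x$ in $\Lambda$ by $2\epsilon/(s\kappa\sqrt\lambda)$ raises each eigenvalue by $2\epsilon$. This shift changes the probability of any event by at most $C|\Lambda|\epsilon\lambda^{-3/2}$. The same quantity therefore bounds the probability that a given eigenvalue lies within $\epsilon$ of $E$ (cf. Ref. [28]). Thus

$$\operatorname{Prob}\left[\operatorname{dist}(E,\operatorname{spec}K_\Lambda)\le\epsilon\right]\le C\lambda^{-3/2}|\Lambda|^2\epsilon .\tag{B1}$$

### 2. Induction on length scales

Set

$$L_j=200^j\lceil\lambda^{-4}\rceil,\qquad\delta_0=\exp(-\lambda^{-\alpha}),\qquad\delta_{j+1}=\delta_j^{3/2},$$

where we may assume $\alpha<1$. Call a site $x$ *$(j,E)$-good* if every time-periodic $\psi$ with $(K_s-E)\psi=0$ on $\Lambda_{L_j}(x)$ satisfies

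$$\|\psi(x)\|\le\delta_j\max_{|y-x|\le2L_j}\|\psi(y)\| .\tag{B2}$$

Otherwise call it *bad*. This property depends only on the potential in $\Lambda_{L_j}(x)$. For sites more than $3L_j$ apart, it depends on disjoint sets of random variables. We claim that, for $|x-y|>3L_j$,

$$\operatorname{Prob}\left[x\text{ and }y\text{ are both }(j,E)\text{-bad for some }E\in I\right]\le\delta_j .\tag{B3}$$

For $j=0$, embed the square in the torus of the Lemma, with the same potential on the square. Let $\chi$ be its indicator function. Then $(K_s-E)\chi\psi=[H_s,\chi]\psi$ is supported near the boundary.

On the event of the Lemma, every $E\in I$ is at least $\tau\lambda$ from the spectrum. Conjugating $K_s$ by an exponential weight of small slope $\vartheta$ changes it by $O(\vartheta)$. The resolvent therefore decays as $C\lambda^{-1}e^{-\lambda|x-y|/C}$, which is the Combes–Thomas bound [29]. This gives (B2) for all $E\in I$, and hence (B3).

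Now assume (B3) at scale $j$, and write $L=L_j$, $\delta=\delta_j$. Let $|x-y|>600L$. Around each of $x,y$, take four squares of radii $r_i=30iL$, $i=1,\dots,4$. Take also the four shells of sites whose distance from the center is within $10L$ of $r_i$. We discard two events.

1. A square around $x$ and a square around $y$ have spectra within $2\delta^2$ of each other. By independence and (B1), this has probability at most $C\lambda^{-3/2}L^6\delta^2$.
2. For some $E\in I$, all four shells around $x$, or all four around $y$, contain a bad site. This produces two independent bad pairs, so it has probability at most $CL^8\delta^2$.

Outside these events, fix $E\in I$. For one of the two centers, say $x$, all four squares have resolvents bounded by $\delta^{-2}$. At least one of its shells contains only good sites.

Let $\psi$ solve the equation on $\Lambda_{200L}(x)$. The resolvent of the corresponding square bounds $\|\psi(x)\|$ by $CL\delta^{-2}$ times the largest value of $\|\psi\|$ just outside that square. Starting from there, (B2) can be applied four times at sites in the shell. Hence

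$$\|\psi(x)\|\le CL\delta^2\max_{|y'-x|\le200L}\|\psi(y')\| .$$

For small $\lambda$, we have $C\lambda^{-3/2}L_j^8\delta_j^{1/2}\le1$ for all $j$. So $x$ is $(j+1,E)$-good, and the discarded probability is at most $\delta_{j+1}$. This proves (B3).

### 3. The mobility gap

The remaining step follows Ref. [30]. In a large finite square, the Floquet modes $\psi_a$ in one quasi-energy zone form an orthonormal basis at each time. Thus $\sum_a\|\psi_a(x)\|^2=2$.

For distant $x,y$, choose $j$ with $3L_j<|x-y|\le600L_j$. Outside the event in (B3), every mode with $E_a\in I$ satisfies (B2) at $x$ or at $y$. The Cauchy–Schwarz inequality gives

$$\overline{\sum_{E_a\in I}\|\psi_a(x)\|\,\|\psi_a(y)\|}\le CL_j^2\delta_j\le C_\lambda e^{-|x-y|^{1/20}},$$

since $1/20<\ln(3/2)/\ln200$.

The Schrödinger equation bounds $\partial_t\psi_a(x)$ by the amplitudes on sites within the hopping range. Hence $|\psi_a(x,0)|$ is bounded by a constant times the sum of $\|\psi_a\|$ over these sites. This proves (5) in finite volume, uniformly in the volume and in $s$.

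The finite-volume evolution operators converge strongly to the infinite-volume one. The total variation of a spectral measure on an open interval is lower semicontinuous in this limit. Fatou's lemma then gives (5) on the infinite lattice.

Finally, at fixed $E\in I$, (B3) and independence give $\operatorname{Prob}[x\text{ is }(j,E)\text{-bad}]\le\delta_j^{1/2}$. An eigenfunction with $\psi(x)\ne0$ would make $x$ bad for all large $j$. Hence $\Omega/2$ is almost surely not an eigenvalue.

## Appendix C: The Chern number

Consider first $s=0$. At each $k$, the resonant pair is separated from all other levels by a fixed distance. Up to $O(\lambda^2)$, it is governed by

$$\begin{pmatrix}\xi+\lambda\tilde g|\mathbf d|&\lambda\tilde z\\ \lambda\tilde z^*&-\xi-\lambda\tilde g|\mathbf d|\end{pmatrix},\qquad\tilde z=\langle u_+|\tilde V|u_-\rangle .$$

Since $|\tilde z-z|\le\tau<\min_{\mathcal R}|z|$, the splitting is at least of order $\lambda$, and $\operatorname{wind}(\tilde z)=\operatorname{wind}(z)$. Thus $P(k)$ is uniformly within $O(\lambda)$ of the lower projector of this matrix, in the global frame $(u_+,u_-)$.

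The Bloch vector of the matrix lies in one hemisphere inside the slightly shifted ring and in the other hemisphere outside it. Its degree is therefore its winding along the equator. With our sign convention, $\mathcal C=\operatorname{wind}(z)$ at $s=0$. The same argument gives $\mathcal C_0=\operatorname{wind}(\Delta)$.

Now fix a small $\lambda$ and vary $s$. Let $\mathcal U_s$ be the evolution over one period. Finite hopping range gives $\|\mathcal U_s^n(x,y)\|\le e^{C|n|-|x-y|}$. By Fourier expansion, the kernel of any smooth function of $\mathcal U_s$ decays faster than every power of the distance.

For $s\le\lambda$, $H_s$ is within $O(\lambda^{3/2})$ of $H_{\rm eff}$. Both gaps then stay open, and $P_s$ is a fixed smooth function of $\mathcal U_s$.

For $s\ge\lambda$, the gap at quasi-energy $0$ lets us write $P_s$ as a fixed smooth function plus a bounded function supported in $I$. The second term is controlled by (5). Hence $\overline{\|P_s(0,x)\|}$ decays faster than every power, uniformly in $s\in[0,1]$. The sum (6) converges uniformly and is an integer.

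For each realization, $\mathcal U_s$ is norm continuous in $s$. At any fixed $s_0$, $\Omega/2$ is almost surely not an eigenvalue. So $P_s\to P_{s_0}$ strongly, almost surely, as $s\to s_0$. Every term of (6) is then continuous in $s$, and the integer $\mathcal C$ is constant. At $s=1$ this completes the proof of Theorem 1. ∎

## Appendix D: The band parameters of Ref. [7]

Set $M=1$, $A=0.2$, $b=-2B=0.4$ and $\Omega=3$. Write $c_i=\cos k_i$ and $s_i=\sin k_i$. Then

$$\tfrac12\partial_i|\mathbf d|^2=s_i\alpha_i,\qquad\alpha_i=A^2c_i+bd_z>0 .$$

So $|\mathbf d|$ increases with $|k_x|$ and $|k_y|$, from $1$ to $2.6$, and is at least $1.8$ on the zone boundary. The ring is a single regular curve in the open zone. On it,

$$1.473\le d_z\le1.5,\qquad0.75\le c_x+c_y\le0.82,\qquad c_xc_y\le0.17,\qquad0.54\le\alpha_i\le0.64 .$$

The counterclockwise derivative of $\varphi$ is a positive multiple of

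$$\Psi=A^2c_xc_y(s_x^2+s_y^2)+bd_z(c_x+c_y)(1-c_xc_y)>0.28 .$$

The curvature of the ring is a positive multiple of

$$\alpha_x\alpha_y\Psi+s_x^2s_y^2\left[b^2(\alpha_x-\alpha_y)^2-A^2(\alpha_x^2+\alpha_y^2)\right]>0.08-0.04>0 .$$

The assumptions of Sec. II therefore hold.

It remains to bound $J$. On the ring, $|X|,|Y|\le2/15$ and $Z\ge0.98$, while $X_0\ge0.96\,(2/15)$. The first factor in (10) exceeds $0.97$. Replacing it by $1$ changes $J$ by at most $0.03\,\mu(\mathcal R)$.

Let $f(t)=t/\sqrt{t^2+Y^2}$, and pair each point with its image under $k_x\to-k_x$. The second factors of the pair add up to

$$f(X_0Z+Z_0|X|)+f(X_0Z-Z_0|X|).$$

This is nonnegative, because $f$ is odd and increasing. On the part of the ring where $|X|\le|Y|$, which carries half of the measure, we use $X_0Z\ge0.94|Y|$. There the sum is at least $0.68-0.06>0.6$. Hence $J\ge(0.15-0.03)\,\mu(\mathcal R)>0$.
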